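# A short proof of the convergence of Eulerian triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrance proved that large uniform planar Eulerian triangulations converge to the Brownian map, jointly for the graph distance and the oriented distance. We give a short proof of this theorem that works directly on labeled trees. Cutting the branches of the tree where they first reach a given label replaces the skeleton decomposition, and a single first-moment bound replaces the passage through the infinite planar triangulation. No enumeration of maps with a boundary is needed. We also show that the limiting ratio of the two distances is at most $3/4$.

## 1. Introduction

### 1.1. Context

A triangulation is Eulerian when its faces can be colored black and white so that adjacent faces have different colors. Such a map carries the graph distance $d$, and also the **oriented distance** $\vec d$, for which edges may only be followed clockwise around black faces.

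Since the work of Le Gall [LG13] and Miermont [Mie13], convergence to the Brownian map is usually proved through an encoding by labeled trees. Bouttier, Di Francesco and Guitter [BDG03] found such an encoding for Eulerian triangulations. However, its labels record $\vec d$, which is not symmetric, and the usual argument loses a factor of $2$.

Carrance [Car21] overcame this by showing that $d$ and $\vec d$ are asymptotically proportional. Her proof, the only one we know of, adapts the method of Curien and Le Gall [CLG19], which rests on Krikun's **skeleton decomposition** [Kri05]. It requires a theory of hulls for $\vec d$, the asymptotic enumeration of triangulations with an alternating boundary [BC21], and two infinite random triangulations. Estimates are then transferred from the half-plane to the plane, and from the plane to the sphere.

Our starting point is that the layers can be read off the labeled tree. The rule that builds a triangulation from a tree makes sense for any sequence of trees. Independent trees give a half-plane model, and one tree repeated periodically gives the finite triangulation. Removing the top layers of either model just means cutting each branch where it first hits a given label. The two models can then be compared in one step, using only the law of a hitting time of simple random walk. This removes the hulls, the skeleton, the enumeration and the intermediate infinite triangulation.

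Several ideas are borrowed, and we prove them in the form we need.

- Subadditivity of the distance from a point to a level, and the use of coalescing geodesics to make it uniform, come from [CLG19].
- The induction on scales in Section 6.1 is a version of the block renormalization of Curien, Hutchcroft and Nachmias [CHN20], also used in [Car21] and [Leh22].
- Section 3 follows [Car21], which relies on Le Gall's re-rooting argument [LG13].
- Cutting a labeled tree at a label is the discrete form of the special Markov property of the Brownian snake. See [BLG13, MD25] for related discrete decompositions, and [CLG16] for the link with hulls in the continuum. The graphs we attach to forests are close to the slices of [BG12, LG13].

### 1.2. Outline

Let $\mathcal T_n$ be uniform among rooted planar Eulerian triangulations with $n$ black faces, and let $d_n$ and $\vec d_n$ be its two distances. The constant $\mathbf c_0$ is defined in Proposition 7.1. We show that it lies in $[2/3,3/4]$; the range obtained in [Car21] is $[2/3,1]$.

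The main theorem of [Car21] is Theorem 3.1 below. It contains the following statement, where $(\mathbf m_\infty,D^*)$ is the Brownian map.

**Theorem 1.1.** *In distribution for the Gromov–Hausdorff topology,*
$$\big(V(\mathcal T_n),(2n)^{-1/4}d_n\big)\longrightarrow(\mathbf m_\infty,\mathbf c_0D^*).$$

Most of the work goes into the next result.

**Theorem 1.2.** *In probability,*
$$n^{-1/4}\max_{x,y\in V(\mathcal T_n)}\big|d_n(x,y)-\mathbf c_0\vec d_n(x,y)\big|\longrightarrow0.$$

Apart from textbook facts, we use three results without proof, all of which are also inputs of [Car21]: the bijection with trees (Theorem 2.1), the scaling limit of these trees (Theorem 2.2), and the identity (3.1) for the Brownian map.

Section 2 recalls the bijection, and Section 3 derives Theorem 3.1 from Theorem 1.2. Section 4 gives two estimates on Galton–Watson trees, and Section 5 introduces the layers. Section 6 bounds horizontal distances in the half-plane model, and Section 7 proves Theorem 1.2. We do not treat the Riemannian metric, which is the subject of a separate result of [Car21].

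Throughout, $C$ denotes a universal constant that may change from line to line.

## 2. Eulerian triangulations and bijection with trees

### 2.1. Basic definitions

We orient the edges of an Eulerian triangulation clockwise around the black faces, and **root** it by distinguishing an edge. A planar Eulerian triangulation with $n$ black faces has $3n$ edges and $n+2$ vertices, and every vertex is the origin of some edge. The oriented distance $\vec d(x,y)$ is the least length of an oriented path from $x$ to $y$. An edge can be traveled backwards using the other two sides of its black face, so
$$d\le\vec d\le2d,\qquad \vec d(x,y)+\vec d(y,x)\le3d(x,y).\tag{2.1}$$

A **labeled tree** is a finite rooted plane tree $T$ with a function $\ell:V(T)\to\mathbb Z$ that vanishes at the root and changes by $\pm1$ along each edge. We write $|T|$ for its number of edges, and call $m(T)=-\min\ell$ its **depth**.

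Let $u_0,\dots,u_{2|T|}$ be the vertices met by the contour of $T$, from the root back to the root. We call the indices $i$ **corners** and put $\ell_i=\ell(u_i)$. A corner is **rising** if the preceding corner has a smaller label.

### 2.2. Bijection with trees

Let $T$ be a labeled tree with $n\ge1$ edges. Read its corners cyclically, identifying $0$ and $2n$. For $k\in\{1,2\}$, let $\sigma_k(i)$ be the first corner after $i$ with label $\ell_i-k$. Add a vertex $v_*$, and set $u_{\sigma_k(i)}=v_*$ when $\ell_i-k=-m(T)-1$. Now draw the edges
$$u_{\sigma_1(i)}\to u_i\ \text{ for every corner }i,\qquad u_i\to u_{\sigma_2(i)}\ \text{ for every rising corner }i.\tag{2.2}$$
We say that these edges are **issued from** $i$, with **target label** $\ell_i-1$ or $\ell_i-2$. They include the edges of $T$.

In the other direction, let $v_*$ be a uniform vertex of $\mathcal T_n$, and label the vertices by $\vec d_n(v_*,\cdot)$. In each black face, keep the edge joining the two largest labels. Root the result at the edge kept in the black face of the root edge, directed by a fair coin. Shift the labels so that the root vertex has label $0$, and call the outcome $\mathscr T_n$.

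**Theorem 2.1** ([BDG03, §2.2 and §3.1]). *$\mathscr T_n$ is a uniform labeled tree with $n$ edges, with vertex set $V(\mathcal T_n)\setminus\{v_*\}$. The oriented edges of $\mathcal T_n$ are recovered from it by (2.2).*

In [BDG03], each tree edge that the contour climbs from label $k$ to label $k+1$ receives a black triangle, whose third vertex is the next one with label $k-1$. Rule (2.2) lists the sides of these triangles.

By construction,
$$\vec d_n(v_*,u_i)=\ell_i+m(\mathscr T_n)+1.\tag{2.3}$$
For $0\le i\le j\le2n$, put
$$d_n^\circ(i,j)=d_n^\circ(j,i)=\ell_i+\ell_j-2\max\Big(\min_{[i,j]}\ell,\ \min_{[0,i]\cup[j,2n]}\ell\Big)+2 .$$
Iterating $\sigma_1$ from $i$ and from $j$ leads to a common vertex $w$, whose label is one less than the maximum in this formula. Hence
$$d_n(u_i,u_j)\le\vec d_n(w,u_i)+\vec d_n(w,u_j)\le d_n^\circ(i,j).\tag{2.4}$$

### 2.3. Convergence of the labeled trees

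Let $C_{(n)}(i/2n)$ be the height of $u_i$ in $\mathscr T_n$ divided by $(2n)^{1/2}$, and set
$$L_{(n)}\Big(\frac i{2n}\Big)=\frac{\ell_i}{(2n)^{1/4}},\qquad \vec D_{(n)}\Big(\frac i{2n},\frac j{2n}\Big)=\frac{\vec d_n(u_i,u_j)}{(2n)^{1/4}} .$$
Define $D_{(n)}$ in the same way from $d_n$, and $\overleftrightarrow D_{(n)}$ from the metric $\overleftrightarrow d_{\!n}(x,y)=\frac12\big(\vec d_n(x,y)+\vec d_n(y,x)\big)$. All these functions are interpolated linearly in each variable.

Let $\mathbf e$ be a standard Brownian excursion. Given $\mathbf e$, let $Z$ be the continuous centered Gaussian process with $\operatorname{Cov}(Z_s,Z_t)=\min_{[s,t]}\mathbf e$ for $s\le t$.

**Theorem 2.2** ([JM05]). *$(C_{(n)},L_{(n)})\to(\mathbf e,Z)$ in distribution for the uniform topology.*

In [Car21], labels and distances are divided by $n^{1/4}$. Since the label increments have variance $1$, the factor that matches this normalization of $Z$ is $(2n)^{1/4}$. Dividing by $n^{1/4}$ multiplies the limits $Z$ and $D^*$ by $2^{1/4}$ and changes nothing else.

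**Lemma 2.3.** *The sequence $(C_{(n)},L_{(n)},\vec D_{(n)},D_{(n)})$ is tight. Suppose that it converges along a subsequence to $(\mathbf e,Z,\vec D,D)$. Let $x,y$ be independent uniform vertices of $\mathcal T_n$, and let $U,V$ be independent uniform variables on $[0,1]$, independent of the rest. Then, in distribution along this subsequence,*
$$(2n)^{-1/4}\big(\vec d_n(x,y),\,d_n(x,y),\,\vec d_n(v_*,y)\big)\longrightarrow\big(\vec D(U,V),\,D(U,V),\,Z_V-\min Z\big).$$

*Proof.* By (2.1) and (2.4),
$$|\vec d_n(u_i,u_j)-\vec d_n(u_{i'},u_{j'})|\le2d_n^\circ(i,i')+2d_n^\circ(j,j'),$$
and the same holds for $d_n$. Tightness follows from Theorem 2.2.

Of the adjacent vertices $u_{\lfloor2nU\rfloor}$ and $u_{\lfloor2nU\rfloor+1}$, the one farther from the root of the tree is uniform among $n$ of the $n+2$ vertices of $\mathcal T_n$. It can therefore be coupled to equal $x$ with probability tending to $1$. Do the same for $V$ and $y$, and use (2.3). ∎

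## 3. Convergence to the Brownian map

For $s\le t$, write $s\sim t$ if $\mathbf e_s=\mathbf e_t=\min_{[s,t]}\mathbf e$, and let
$$D^\circ(s,t)=D^\circ(t,s)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[0,s]\cup[t,1]}Z\Big).$$
Let $D^*$ be the largest pseudo-metric on $[0,1]$ that is at most $D^\circ$ and vanishes whenever $s\sim t$. It is continuous. The **Brownian map** is $\mathbf m_\infty=[0,1]/\{D^*=0\}$, equipped with $D^*$. For $U,V$ as in Lemma 2.3, Le Gall [LG13, Corollary 7.3] proved that
$$D^*(U,V)\overset{(d)}=Z_V-\min Z.\tag{3.1}$$

**Theorem 3.1.** *There is a constant $\mathbf c_0\in[2/3,3/4]$ such that, in distribution for the uniform topology,*
$$\big(C_{(n)},L_{(n)},\vec D_{(n)},\overleftrightarrow D_{(n)},D_{(n)}\big)\longrightarrow\big(\mathbf e,Z,D^*,D^*,\mathbf c_0D^*\big).$$
*Jointly with this, for the Gromov–Hausdorff topology,*
$$\big(V(\mathcal T_n),(2n)^{-1/4}\overleftrightarrow d_{\!n}\big)\to(\mathbf m_\infty,D^*),\qquad\big(V(\mathcal T_n),(2n)^{-1/4}d_n\big)\to(\mathbf m_\infty,\mathbf c_0D^*).$$

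*Proof.* We assume Theorem 1.2, with $\mathbf c_0>0$. The numerical bounds on $\mathbf c_0$ are proved in Section 7.3.

Let $(\mathbf e,Z,\vec D,D)$ be a subsequential limit as in Lemma 2.3. Theorem 1.2 gives $D=\mathbf c_0\vec D$, so $\vec D$ is a continuous pseudo-metric. We show that $\vec D=D^*$.

First, with $w$ as in (2.4),
$$d_n(u_i,u_j)\le d_n(w,u_i)+d_n(w,u_j)\le\mathbf c_0d_n^\circ(i,j)+2\max|d_n-\mathbf c_0\vec d_n| .$$
In the limit, this gives $\vec D\le D^\circ$.

Next, $\vec D(s,t)=0$ whenever $s\sim t$. To see this, assume by Skorokhod's theorem that the convergence is almost sure. Suppose first that $s<t$ and $\mathbf e>\mathbf e_s$ on $(s,t)$, and fix a small $\varepsilon>0$. For large $n$, the contour has an excursion above some integer height whose rescaled endpoints lie in $[s,s+\varepsilon]$ and $[t-\varepsilon,t]$. These endpoints are corners of the same vertex, so letting $n\to\infty$ and then $\varepsilon\to0$ gives $\vec D(s,t)=0$. In general, the local minima of $\mathbf e$ are distinct, so $[s,t]$ splits into at most two intervals of this kind.

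It follows that $\vec D\le D^*$. Since $v_*$ is a uniform vertex, $\vec d_n(x,y)$ and $\vec d_n(v_*,y)$ have the same law. By Lemma 2.3 and (3.1), so do $\vec D(U,V)$ and $D^*(U,V)$. These two variables are therefore equal almost surely, and $\vec D=D^*$ by continuity. This proves the first convergence.

Finally, pair $u_{\lfloor2nt\rfloor}$ with the class of $t$ in $\mathbf m_\infty$. In a Skorokhod representation, the distortion of this correspondence tends to $0$ for both metrics. The only vertex it misses is $v_*$, which is adjacent to the tree. ∎

## 4. Technical preliminaries

Let $\mathscr T$ be a Galton–Watson tree with offspring law $(2^{-k-1})_{k\ge0}$ and independent uniform label increments in $\{-1,1\}$. For every labeled tree $T$,
$$\mathbb P(\mathscr T=T)=\tfrac12\,8^{-|T|}.\tag{4.1}$$
Thus $\mathscr T$ conditioned on $|\mathscr T|=n$ has the law of $\mathscr T_n$. We write $\mathcal F_p$ for a sequence of $p$ independent copies of $\mathscr T$, and $|\mathcal F_p|$ for its total number of edges.

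The first lemma is the critical case of a formula in [BDG03, §3.1].

**Lemma 4.1.** *For $r\ge0$,*
$$\pi_r:=\mathbb P\big(m(\mathscr T)\ge r\big)=\frac3{(r+1)(r+3)}.$$

*Proof.* For $r\ge1$, decomposing at the root gives
$$1-\pi_r=\sum_{k\ge0}2^{-k-1}\Big(1-\frac{\pi_{r-1}+\pi_{r+1}}2\Big)^k,\qquad\text{that is,}\qquad\pi_{r-1}+\pi_{r+1}=\frac{2\pi_r}{1-\pi_r}.$$
Moreover $\pi_0=1$ and $\pi_r\to0$. The stated formula satisfies the same conditions. Since $x/(1-x)$ has derivative at least $1$ on $[0,1)$, the absolute difference of two solutions is a convex sequence. It vanishes at $0$ and at infinity, hence everywhere. ∎

**Lemma 4.2.** *For $n,p\ge1$ and $k\ge0$,*
$$\mathbb P(|\mathscr T|=n)\ge C^{-1}n^{-3/2},\qquad\mathbb P(|\mathcal F_p|=k)\le C\min\big(p^{-2},\,p\,k^{-3/2}\big).$$

*Proof.* By the contour encoding, $2|\mathcal F_p|+p$ is distributed as the hitting time of $-p$ by a simple random walk $S$. With $N=2k+p$, the hitting time theorem gives
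$$\mathbb P(|\mathcal F_p|=k)=\frac pN\,\mathbb P(S_N=-p).$$
Conclude with Stirling's formula and the standard bound $\mathbb P(S_N=-p)\le CN^{-1/2}e^{-p^2/(CN)}$. ∎

## 5. Layer decomposition

### 5.1. The graph of a forest

A **forest** is a sequence $F=(T_j)$ of labeled trees indexed by an interval of $\mathbb Z$. We write $\rho_j$ for the root of $T_j$. A **block** of $F$ is a finite run of consecutive trees.

Order the corners of $F$ linearly, tree after tree. Consecutive labels then differ by at most $1$, and the first corner of a tree is never rising. Let $G(F)$ be the unoriented graph on $V(F)$ with the edges (2.2), where $\sigma_k(i)$ is now sought in this linear order, and the edge is omitted if $\sigma_k(i)$ does not exist. The graph of a block of $F$ is an induced subgraph of $G(F)$.

Let $\Delta_h^F(\rho_j)$ be the distance in $G(F)$ from $\rho_j$ to the set $\{\ell\le-h\}$. If some $T_i$ with $i\ge j$ has depth at least $h$, then
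$$h/2\le\Delta_h^F(\rho_j)\le h.\tag{5.1}$$
Indeed, labels change by at most $2$ along an edge, and we may iterate $\sigma_1$.

Two forests will matter. The **half-plane forest** $\mathcal L=(T_j)_{j\in\mathbb Z}$ consists of independent copies of $\mathscr T$. The **periodic forest** $\overline T=(\dots,T,T,T,\dots)$ repeats a single tree.

Take $T=\mathscr T_n$, with root $\rho$ and depth $m$. By Theorem 2.1, the quotient of $G(\overline T)$ by the shift is $\mathcal T_n\setminus\{v_*\}$, up to edge multiplicities, and paths in the quotient lift to $G(\overline T)$. Every vertex of label $-m$ is adjacent to $v_*$, and every other neighbor of $v_*$ is adjacent to such a vertex. Therefore
$$0\le d_n(v_*,\rho)-\Delta_m^{\overline T}(\rho_0)\le1,\qquad\text{while}\qquad\vec d_n(v_*,\rho)=m+1.\tag{5.2}$$

### 5.2. Cutting at a level

Fix $a\ge1$. An **$a$-root** of $F$ is a vertex of label $-a$ whose strict ancestors all have labels greater than $-a$. Cutting at the $a$-roots gives two forests.

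- $F^{(a)}$ consists of the subtrees rooted at the $a$-roots, in contour order, with their labels increased by $a$.
- $F_{[a]}$ is obtained from $F$ by deleting the strict descendants of the $a$-roots.

We set $F^{(0)}=F$, and write $Y_a(F)$ for the number of trees of $F^{(a)}$. Vertices and corners of $F^{(a)}$ are called **lower**, and the others **upper**. Every vertex with label at most $-a$ is lower. In the next two proofs, labels are those of $F$.

**Lemma 5.1.**

1. *The subgraph of $G(F)$ induced on the lower vertices is $G(F^{(a)})$.*
2. *If an upper vertex $x$ is adjacent to a lower vertex $y$, then $\ell(y)\le-a$, and some $a$-root is adjacent to $x$ and equal or adjacent to $y$.*
3. *The edges joining an upper vertex to an upper vertex or to an $a$-root are determined by $F_{[a]}$.*

*Proof.* A lower corner is rising in $F$ if and only if it is rising in $F^{(a)}$, since the first corner of an $a$-root is rising in neither. Consider an edge issued from a lower corner. If its target label is at least $-a$, this label is reached within the same subtree, whose contour ends at label $-a$. Otherwise no upper corner carries the target label. In both cases the edge is the same in $F$ and in $F^{(a)}$. This proves (1), and shows that every edge with an upper endpoint is issued from an upper corner.

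Now consider an edge issued from an upper corner $i$. The first lower corner $j$ after $i$, if there is one, belongs to an $a$-root. If the target label is at least $-a$, the edge ends no later than $j$, and is determined by $F_{[a]}$. Otherwise $\ell_i=-a+1$ and the target label is $-a-1$. Then $j=\sigma_1(i)$, and the edge ends at $\sigma_1(j)$. This proves (2) and (3). ∎

The next inequality drives both the half-plane argument and the finite one.

**Lemma 5.2.** *Let $\rho$ be a root of $F$, and let $a,h\ge1$ satisfy $\Delta^F_{a+h}(\rho)<\infty$. Then $\Delta_a^F(\rho)$ is determined by $F_{[a]}$, and one can choose an $a$-root $x$, depending only on $F_{[a]}$ and $\rho$, such that*
$$\min_{y}\Delta_h^{F^{(a)}}(y)-1\ \le\ \Delta_{a+h}^F(\rho)-\Delta_a^F(\rho)\ \le\ \Delta_h^{F^{(a)}}(x),$$
*where $y$ ranges over the $a$-roots.*

*Proof.* By Lemma 5.1(2), a shortest path from $\rho$ to $\{\ell\le-a\}$ visits only upper vertices before its last step, and can be made to end at an $a$-root. By (3), we can find such a path, with endpoint $x$, from $F_{[a]}$ alone. Continuing it inside $G(F^{(a)})$ gives the upper bound.

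For the lower bound, take a shortest path from $\rho$ to $\{\ell\le-a-h\}$. Split it just after its last step from an upper vertex to a lower vertex. By (2), the first part has length at least $\Delta_a^F(\rho)$. By (1) and (2), the second part lies in $G(F^{(a)})$ and starts within distance $1$ of an $a$-root. ∎

### 5.3. Layers of random forests

The weight (4.1) factorizes over $T_{[a]}$ and the trees of $T^{(a)}$. This gives the **branching property**: if $F$ is $\mathcal F_p$ or $\mathcal L$, then given $F_{[a]}$, the trees of $F^{(a)}$ are independent copies of $\mathscr T$. In particular, if we number the trees of $\mathcal L^{(a)}$ from an $a$-root chosen as a function of $\mathcal L_{[a]}$, we obtain a copy of $\mathcal L$ independent of $\mathcal L_{[a]}$.

**Lemma 5.3.** *We have $\mathbb E[Y_a(\mathscr T)]=1$. For $p,H\ge1$ and $0\le a\le H$,*
$$\mathbb P\big(Y_a(\mathcal F_p)\le p/16\big)\le e^{-p/(22H^2)}.$$

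*Proof.* Each generation of $\mathscr T$ has mean size $1$, and the labels along a branch form a simple random walk. So $\mathbb E[Y_a(\mathscr T)]$ is the probability that this walk ever hits $-a$, which is $1$.

By the branching property, the probability that no tree of $\mathcal F_p$ has depth at least $a+H$ satisfies
$$(1-\pi_{a+H})^p\ge\mathbb P\big(Y_a(\mathcal F_p)\le p/16\big)\,(1-\pi_H)^{p/16}.$$
Lemma 4.1 gives $\pi_{a+H}\ge\pi_H/4$ and $1-\pi_H\ge e^{-2\pi_H}$. The probability in the statement is thus at most $e^{-p\pi_H/8}$, and $\pi_H\ge3/(8H^2)$. ∎

## 6. Horizontal distances in the half-plane

We show that a distance of order $h$ corresponds to about $h^2$ consecutive trees.

### 6.1. Blocks and lower bounds

Let $F$ be a finite forest. Consider all concatenations $F'FF''$, and all paths in $G(F'FF'')$ from $V(F')$ to $V(F'')$ whose labels stay at least $-h$. The **width** $w_h(F)$ is the infimum of the number of visits of such a path to $V(F)$. It depends only on $F$ and is non-increasing in $h$. Moreover,
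$$w_h(F_1F_2)\ge w_h(F_1)+w_h(F_2),\tag{6.1}$$
because a path admissible for $F_1F_2$ is admissible for both $F_1$ and $F_2$. Finally, $w_h(F)\ge1$ if $F$ contains a tree of depth at least $h$, since no edge with target label at least $-h$ can jump over that tree.

**Proposition 6.1.** *There is a constant $K_0$ such that, for all $h,q\ge1$,*
$$\mathbb P\big(w_{h+1}(\mathcal F_q)<h\big)\le2^{\,1-q/(K_0h^2)}.$$

*Proof.* Choose a multiple $M$ of $4$, and then an integer $K$, so large that
$$(3M+1)\,\mathbb P\big(\mathrm{Bin}(M^2/16,\tfrac12)<M\big)\le\tfrac14,\qquad(3M+1)\,e^{-K/(198M^2)}\le\tfrac14,\qquad(1-\pi_{3M})^K\le\tfrac12 .$$
We prove by induction that, for $b=1,M,M^2,\dots$,
$$\mathbb P\big(w_{3Mb}(\mathcal F_{Kb^2})<b\big)\le\tfrac12.\tag{6.2}$$
The case $b=1$ follows from the third condition. Assume (6.2) for $b$, and put $B=Mb$, $H=3MB$ and $F=\mathcal F_{KB^2}$.

Suppose that $w_H(F)<B$. Take a path witnessing this, and shorten it so that only its endpoints lie outside $V(F)$. It has at most $B$ edges, so its labels vary by at most $2B$. Let $a$ be the largest multiple of $B$ such that all its labels are at most $-a$, or $a=0$ if some label is positive. Then $0\le a\le H$, and all its labels exceed $-a-3B$. By Lemma 5.1(1), the path lies in $G\big((F'FF'')^{(a)}\big)$. Hence
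$$w_{3Mb}(F^{(a)})<Mb\quad\text{for some }a\in\{0,B,\dots,3MB\}.\tag{6.3}$$

Fix one of these $3M+1$ values of $a$. By Lemma 5.3, outside an event of probability $e^{-K/(198M^2)}$, the forest $F^{(a)}$ begins with $M^2/16$ disjoint blocks of $Kb^2$ trees. By the branching property and (6.2), each block has $w_{3Mb}\ge b$ with probability at least $1/2$, independently of the others. By (6.1), the inequality in (6.3) requires that fewer than $M$ blocks do so. A union bound over $a$ shows that (6.3) has probability at most $1/2$, which completes the induction.

Given $h$, let $b$ be the least power of $M$ with $b\ge h$, and put $K_0=KM^2$. Then $\mathcal F_q$ contains $\lfloor q/(K_0h^2)\rfloor$ disjoint blocks of $Kb^2$ trees. If $w_{h+1}(\mathcal F_q)<h$, all of them have $w_{3Mb}<b$. Now apply (6.2). ∎

### 6.2. Upper bounds

**Lemma 6.2.** *Let $N,b,k\ge1$. With probability at least $1-N(b\pi_k)^2$, each of the roots $\rho_0,\rho_1,\dots,\rho_{Nb}$ is within distance $2k$ in $G(\mathcal L)$ of one of $\rho_0,\rho_b,\dots,\rho_{Nb}$.*

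*Proof.* Call a tree deep if its depth is at least $k$. Starting from the first corner of $T_j$, $k$ iterations of $\sigma_1$ lead to the next corner with label $-k$. So $\rho_i$ and $\rho_j$ are within distance $2k$ whenever $i\le j$ and none of $T_i,\dots,T_{j-1}$ is deep. The conclusion therefore holds unless one of the $N$ blocks $(T_{rb},\dots,T_{(r+1)b-1})$, $0\le r<N$, contains two deep trees. For each block, this has probability at most $(b\pi_k)^2$. ∎

## 7. Asymptotic proportionality of the two distances

### 7.1. Subadditivity in the half-plane

Write $X_h=\Delta_h^{\mathcal L}(\rho_0)$.

**Proposition 7.1.** *Let $\mathbf c_0=\inf_{h\ge1}\mathbb E[X_h]/h$. Then $\mathbf c_0\in[1/2,1]$, and $X_h/h\to\mathbf c_0$ in $L^1$.*

*Proof.* The bounds come from (5.1). By Lemma 5.2 and the branching property, $X_{a+k}$ is at most $X_a$ plus an independent copy of $X_k$. Hence $X_h$ is stochastically dominated by a sum of $\lceil h/k\rceil$ independent copies of $X_k$. Choosing $k$ with $\mathbb E[X_k]/k$ close to $\mathbf c_0$, the law of large numbers gives $\mathbb E[(X_h/h-\mathbf c_0)^+]\to0$. Since $\mathbb E[X_h/h]\ge\mathbf c_0$, the negative part also tends to $0$ in mean. ∎

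We turn this into a property of finite blocks that holds whatever surrounds them. A forest $F$ of $3q$ trees is **$(h,\theta)$-regular** if, for every concatenation $F'FF''$, the root $\rho$ of each of the middle $q$ trees of $F$ satisfies
$$\big|\Delta_h^{F'FF''}(\rho)-\mathbf c_0h\big|\le\theta h.$$
Let $\beta(q,h,\theta)$ be the probability that $\mathcal F_{3q}$ is not $(h,\theta)$-regular.

**Proposition 7.2.** *Fix $\theta>0$. If $h\to\infty$ and $q/h^2\to\lambda\in(0,\infty)$, then*
$$\limsup\beta(q,h,\theta)\le4\cdot2^{-\lambda/K_0}.$$

*Proof.* Realize $\mathcal F_{3q}$ as the block $F=(T_{-q},\dots,T_{2q-1})$ of $\mathcal L$. We first show that, with probability tending to $1$,
$$\max_{0\le j<q}\big|\Delta_h^{\mathcal L}(\rho_j)-\mathbf c_0h\big|\le\theta h.\tag{7.1}$$
Fix $N$, and put $b=\lceil q/N\rceil$ and $k=\lfloor\theta h/4\rfloor$. By Proposition 7.1 and shift invariance, with probability tending to $1$, the $N+1$ roots $\rho_0,\rho_b,\dots,\rho_{Nb}$ all satisfy $|\Delta_h^{\mathcal L}-\mathbf c_0h|\le\theta h/2$. The distance to a set is $1$-Lipschitz. By Lemma 6.2, the probability that (7.1) fails is therefore at most
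$$N(b\pi_k)^2+o(1)=(48\lambda/\theta^2)^2/N+o(1).$$
As $N$ is arbitrary, the claim follows.

Now suppose that the first and last thirds of $F$ both have $w_{h+1}\ge h$. In any $G(F'FF'')$, consider a path of at most $h$ edges from a middle root $\rho$, stopped when it reaches $\{\ell\le-h\}$. Its labels are at least $-h-1$. It cannot leave $V(F)$, since it would then cross an outer third with at most $h-1$ visits. Hence $\min(\Delta_h^{F'FF''}(\rho),h+1)$ does not depend on $F'$ and $F''$. Since $\Delta_h^{\mathcal L}(\rho)\le h$, (7.1) then implies that $F$ is regular. Proposition 6.1 concludes the proof. ∎

### 7.2. Proportionality in finite triangulations

**Proposition 7.3.** *Let $\rho$ be the root of $\mathscr T_n$. In probability,*
$$n^{-1/4}\big(d_n(v_*,\rho)-\mathbf c_0\vec d_n(v_*,\rho)\big)\longrightarrow0.$$

The proof rests on one comparison lemma. Given $h$ and $\theta$, call a level $a\ge1$ of a labeled tree $T$ **bad** if some root $y$ of the periodic forest $\overline T^{(a)}$ satisfies
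$$\big|\Delta_h^{\overline T^{(a)}}(y)-\mathbf c_0h\big|>\theta h .$$

**Lemma 7.4.** *For all $n,a,q,h\ge1$ and $\delta,\theta>0$,*
$$\mathbb P\big(a\text{ is bad for }\mathscr T_n,\ |\mathscr T_n^{(a)}|\ge\delta n\big)\le C\Big(\frac q{a^2\delta^{3/2}}+\frac{n^{3/2}}{q^3}\,\beta(q,h,\theta)\Big).$$

*Proof.* Work with the unconditioned tree $\mathscr T$. Let $E$ be the event that $a$ is bad, $|\mathscr T^{(a)}|\ge\delta n$ and $|\mathscr T|=n$. Condition on $\mathscr T_{[a]}$, which determines $p=Y_a(\mathscr T)$ and $k=n-|\mathscr T_{[a]}|$. Then $\mathscr T^{(a)}$ has the law of $\mathcal F_p$, and $E$ requires $p\ge1$ and $|\mathscr T^{(a)}|=k\ge\delta n$.

If $p<4q$, Lemma 4.2 bounds the conditional probability of $E$ by $Cq(\delta n)^{-3/2}$.

If $p\ge4q$, arrange the $p$ trees in a cycle. Choose $\lceil p/q\rceil$ blocks of $3q$ cyclically consecutive trees whose middle thirds cover the cycle. On $E$, one of these blocks is not regular. A given block fails to be regular with probability $\beta=\beta(q,h,\theta)$. Given that block, the other $p-3q\ge q$ trees must have a prescribed total size, which has probability at most $Cq^{-2}$ by Lemma 4.2. So the conditional probability of $E$ is at most $Cp\beta q^{-3}$.

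Since $\mathbb P(p\ge1)=\pi_a\le3a^{-2}$ and $\mathbb E[p]=1$, we obtain
$$\mathbb P(E)\le Cqa^{-2}(\delta n)^{-3/2}+C\beta q^{-3}.$$
It remains to divide by $\mathbb P(|\mathscr T|=n)\ge C^{-1}n^{-3/2}$. ∎

*Proof of Proposition 7.3.* Write $T=\mathscr T_n$ and $m=m(T)$, and put
$$f(a)=\Delta_a^{\overline T}(\rho_0)-\mathbf c_0a\qquad(0\le a\le m).$$
By (5.2), it suffices to show that $n^{-1/4}f(m)\to0$ in probability. We have $f(0)=0$. By Lemma 5.2 and (5.1), $f$ is $1$-Lipschitz, and
$$|f(a+h)-f(a)|\le\theta h+1\quad\text{if }1\le a\le m-h\text{ and }a\text{ is not bad}.\tag{7.2}$$

Fix $\varepsilon>0$. By Theorem 2.2, there are $A,\delta>0$ such that, for large $n$, the event
$$\Omega_n=\big\{m\le An^{1/4}\big\}\cap\big\{|\ell_i-\ell_j|<\varepsilon n^{1/4}\text{ whenever }|i-j|\le2\delta n\big\}$$
has probability at least $1-\varepsilon$. Call a level $a$ **central** if $\varepsilon n^{1/4}\le a\le m-\varepsilon n^{1/4}$. For such a level, some tree of $T^{(a)}$ has depth at least $\varepsilon n^{1/4}$. Its contour is an interval of the contour of $T$, so on $\Omega_n$ it has at least $\delta n$ edges.

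Take $\theta=\varepsilon/A$, $q=\lceil\kappa n^{1/2}\rceil$ and $h=\lceil\eta n^{1/4}\rceil$, for constants $\kappa,\eta>0$. Lemma 7.4 and Proposition 7.2 give
$$\limsup_n\ \sup_a\ \mathbb P\big(\Omega_n,\ a\text{ is central and bad}\big)\le C\Big(\frac\kappa{\varepsilon^2\delta^{3/2}}+\kappa^{-3}\,2^{-\kappa/(K_0\eta^2)}\Big).$$
Choose $\kappa$, and then $\eta<\varepsilon$, so small that the right-hand side is less than $\varepsilon/A$. Let $N_n$ be the number of bad central multiples of $h$. There are at most $An^{1/4}/h$ candidates on $\Omega_n$, so for large $n$,
$$\mathbb E[hN_n;\Omega_n]\le\varepsilon n^{1/4}.$$

For large $n$, the intervals $[a,a+h]$, with $a$ a central multiple of $h$, lie in $[0,m]$ and cover all of it but a length at most $3\varepsilon n^{1/4}$. Use (7.2) on those intervals for which $a$ is not bad, and the Lipschitz bound elsewhere. On $\Omega_n$, this gives
$$|f(m)|\le3\varepsilon n^{1/4}+hN_n+\frac mh(\theta h+1)\le4\varepsilon n^{1/4}+hN_n+\frac A\eta .$$
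Hence $\limsup_n\mathbb E\big[\min(1,n^{-1/4}|f(m)|)\big]\le6\varepsilon$, and $\varepsilon$ was arbitrary. ∎

*Proof of Theorem 1.2.* The root of $\mathscr T_n$ lies on the same black face as the root edge of $\mathcal T_n$. So Proposition 7.3 also holds with $\rho$ replaced by the origin of the root edge. By invariance of $\mathcal T_n$ under re-rooting, it holds for the origin of a uniform edge. Every vertex is the origin of at least one of the $3n$ edges, so the law of a uniform vertex is at most $3$ times the law of that origin. Thus, for independent uniform vertices $x$ and $y$,
$$n^{-1/4}\big(d_n(x,y)-\mathbf c_0\vec d_n(x,y)\big)\longrightarrow0\quad\text{in probability}.$$

By Lemma 2.3, every subsequential limit satisfies $D(U,V)=\mathbf c_0\vec D(U,V)$ almost surely, and so $D=\mathbf c_0\vec D$ by continuity. By tightness, $\sup|D_{(n)}-\mathbf c_0\vec D_{(n)}|\to0$ in probability. This covers all vertices but $v_*$, which is adjacent to the tree. ∎

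### 7.3. Bounds on the constant

The proof in Section 3 used only that $\mathbf c_0>0$. We may therefore pass to the limit in the second inequality of (2.1). This gives $2D^*\le3\mathbf c_0D^*$, so $\mathbf c_0\ge2/3$, as in [Car21].

For the upper bound, the root $\rho_0$ of $\mathcal L$ has a child with label $-1$ with probability $1-\sum_{k\ge0}2^{-k-1}2^{-k}=1/3$. This event is determined by $\mathcal L_{[1]}$, hence also by $\mathcal L_{[2]}$. When it occurs, $\rho_0$ has a rising corner and is adjacent to a $2$-root. In any case, $\rho_0$ is adjacent to a $1$-root. Lemma 5.1 and the branching property then give, with $x_h=\mathbb E[X_h]$,
$$x_{h+2}\le1+\tfrac13x_h+\tfrac23x_{h+1},\qquad\text{that is,}\qquad(x_{h+2}-x_{h+1})+\tfrac13(x_{h+1}-x_h)\le1 .$$
Averaging over $h$ yields $\frac43\mathbf c_0\le1$. This completes the proof of Theorem 3.1. ∎
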